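\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Mahler numbers and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(x)\in\Q[[x]]$ satisfy a $k$-Mahler equation of order $d$, and let $b\geq 2$ be an integer with $1/b$ inside its disc of convergence. Bell, Bugeaud and Coons proved that $F(1/b)$ is not a Liouville number. We give a short proof based on linear algebra and the pigeonhole principle. The same argument bounds the irrationality exponent of $F(1/b)$ by $1+k+\cdots+k^d$. It also recovers the theorem of Adamczewski and Faverjon that no value of a Mahler function at an algebraic point is a $U$-number.
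\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A real number whose base-$b$ digits are produced by a finite automaton is the value at $1/b$ of a power series that satisfies a functional equation
\begin{equation}\label{MFE}
\sum_{i=0}^d a_i(x)F(x^{k^i})=a_{-1}(x),
\end{equation}
where $k\geq 2$, $d\geq 1$, the $a_i(x)$ belong to $\Z[x]$, and $a_d(x)\neq 0$; see \cite{B94}. A solution $F(x)\in\Q[[x]]$ of such an equation is a \emph{Mahler function}. If $b\geq 2$ is an integer and $1/b$ lies in the open disc of convergence of $F(x)$, then $F(1/b)$ is a \emph{Mahler number}. It is customary to take $a_{-1}(x)=0$, but we shall not need to.

The \emph{irrationality exponent} $\mu(\xi)$ of a real number $\xi$ is the supremum of those $\mu$ for which $0<|\xi-p/q|<q^{-\mu}$ holds for infinitely many pairs of integers $p$ and $q\geq 1$. It equals $1$ when $\xi$ is rational, and $\xi$ is a \emph{Liouville number} when it is infinite. Galochkin \cite{G80} studied the approximation of Mahler numbers arising from equations of order one. Adamczewski and Cassaigne \cite{AC06} showed that automatic numbers are not Liouville, as Shallit had conjectured. The general case is the main theorem of Bell, Bugeaud and Coons \cite[Theorem 1.1]{BBC15}.

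\begin{thm}[Bell, Bugeaud and Coons]\label{main}
Every Mahler number has finite irrationality exponent.
\end{thm}

The proof in \cite{BBC15} iterates a simultaneous Pad\'e approximant and bounds the resulting errors from below by means of a zero estimate and a determinant argument. This requires \emph{Mahler's condition}, that $a_0(b^{-k^n})\neq 0$ for all $n\geq 0$, which is then removed using Dumas' structure theorem and a larger system involving derivatives. A second proof, valid at all algebraic points, was given recently by Adamczewski and Faverjon \cite{AF26a}. It extends work of Becker \cite{B91} and Nishioka \cite{N91}, and relies on elimination theory, a multiplicity estimate, and the existence of an equation for which the given point is regular. We refer to \cite[Section 2]{AF26a} for further history, including results announced by Zorin.

In this paper, we prove Theorem \ref{main} by counting. Write $\xi=F(1/b)$. The numbers $1$ and $F(b^{-k^n})$, $n\geq 0$, all lie in one finite-dimensional $\Q$-vector space. From them we form many lattice points that lie in a box in this space and are well separated as real numbers. If $q\xi-p$ were nonzero and very small, the translates of these points by many multiples of $q\xi-p$ would still be distinct, and the box would have no room for them. The proof needs no Pad\'e approximants, determinants or zero estimates. Mahler's condition never arises, because we never have to recover $\xi$ from the values at $b^{-k^n}$.

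Adding an elementary zero estimate makes the result explicit.

\begin{thm}\label{explicit}
Let $F(x)\in\Q[[x]]$ satisfy \eqref{MFE}. Let $a$ and $b$ be integers with $0<|a|<b$ such that $a/b$ lies in the open disc of convergence of $F(x)$. If $\rho:=\log|a|/\log b$ is less than $1/(d+1)$, then
$$\mu(F(a/b))\leq\frac{1+k+\cdots+k^d}{1-(d+1)\rho}.$$
\end{thm}

The bound does not depend on the polynomials $a_i(x)$. For $\rho<1/(d+2)$ it is less than $2(d+2)k^d$. It therefore contains the quantitative forms of Theorem \ref{main} in \cite[Theorems 4.1 and 5.3]{BBC15}, which hold in this range of $\rho$ or a smaller one, with bounds of at least $k^{5d^2}$.

The argument also applies to approximation by algebraic numbers. For a complex number $\xi$, let $w_m(\xi)$ be the supremum of those $w$ for which $0<|P(\xi)|<H(P)^{-w}$ holds for infinitely many $P(x)\in\Z[x]$ of degree at most $m$, where $H(P)$ is the largest absolute value of a coefficient of $P$. In Mahler's classification, $\xi$ is a \emph{$U$-number} if some $w_m(\xi)$ is infinite. Recall that a power series solution of \eqref{MFE}, even with complex coefficients, converges near the origin and extends meromorphically to the open unit disc; see \cite{BCR13}.

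\begin{thm}[Adamczewski and Faverjon \cite{AF26a}]\label{notU}
Let $K\subset\mathbb{C}$ be a number field, and let $F(x)\in K[[x]]$ satisfy \eqref{MFE} with the $a_i(x)$ in $K[x]$. Suppose that $\alpha\in K$ satisfies $0<|\alpha|<1$ and is not a pole of $F(x)$. Then $w_m(F(\alpha))$ is finite for every $m\geq 1$.
\end{thm}

We do not recover the explicit dependence on $m$ found in \cite{AF26a}. Nor do we address the separate theorem of \cite{BBC15} that regular numbers are rational or transcendental.

Several ingredients are classical. Evaluation along the orbit $\alpha^{k^n}$, together with estimates like those of Lemmas \ref{upper} and \ref{lower}, goes back to Mahler \cite{M29}. The count is of the kind used to prove the Thue--Siegel lemma. The passage to monomials of high degree in Section \ref{algebraic} is Siegel's device; see \cite{AF26b} for a recent account.

The proof of Theorem \ref{main} occupies Sections \ref{orbit} and \ref{count}, and uses no outside result. Section \ref{orbit} contains three short lemmas, and Section \ref{count} contains the count. Theorems \ref{explicit} and \ref{notU} are then proved, independently of each other, in Sections \ref{exponent} and \ref{algebraic}.

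\section{Upper and lower bounds along an orbit}\label{orbit}

In this section, we place the values of our functions along an orbit in a fixed vector space and bound their coordinates from above. We then bound certain combinations of such values from below.

\begin{notn}\label{notn}
The following data are fixed in Sections \ref{orbit}--\ref{exponent}.
\begin{enumerate}
\item The integers $k$, $a$ and $b$ satisfy $k\geq 2$ and $0<|a|<b$. We put
$$\alpha=a/b,\qquad \rho=\log|a|/\log b,\qquad \alpha_n=\alpha^{k^n},\qquad b_n=b^{k^n},$$
so that $|\alpha_n|=b_n^{\rho-1}$.
\item The series $1=G_1(x),\ldots,G_r(x)\in\Q[[x]]$ are linearly independent over $\Q(x)$, and their radii of convergence exceed $|\alpha|$.
\item Their $\Q(x)$-span $V$ is stable under $x\mapsto x^k$. Thus $\mathbf{G}=[G_1,\ldots,G_r]^T$ satisfies
\begin{equation}\label{system}
B(x)\mathbf{G}(x^k)=\mathbf{A}(x)\mathbf{G}(x)
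\end{equation}
for some nonzero $B(x)\in\Z[x]$ and some matrix $\mathbf{A}(x)$ over $\Z[x]$.
\item The elements of $V$ are meromorphic on a disc about $0$ containing $\alpha$. The values at $\alpha$ of those without a pole there form a $\Q$-vector space $E\subset\mathbb{R}$.
\item The order of vanishing at $0$ of a nonzero power series $R$ is $\nu(R)$.
\end{enumerate}
\end{notn}

\begin{lem}\label{dimension}
The space $E$ contains every $G_i(\alpha_n)$ and has dimension at most $r$.
\end{lem}

\begin{proof}
The number $G_i(\alpha_n)$ is the value at $\alpha$ of $G_i(x^{k^n})\in V$. Any $r+1$ elements of $V$ satisfy a linear relation whose coefficients are polynomials in $\Q[x]$ with no common factor. These coefficients do not all vanish at $\alpha$. If the $r+1$ elements have no pole at $\alpha$, we obtain a nontrivial relation among their values.
\end{proof}

Fix any basis of $E$ and let $\Lambda$ be its $\Z$-span. An element $\theta\in E$ now has two sizes: its absolute value $|\theta|$ as a real number, and the largest absolute value $\|\theta\|$ of its coordinates.

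\begin{lem}\label{upper}
There is an integer $h\geq 1$ with the following property. For every sufficiently large $n$, there is a nonzero integer $D_n$ such that
$$D_nG_i(\alpha_n)\in\Lambda\quad\text{and}\quad\|D_nG_i(\alpha_n)\|\leq b_n^h\qquad(1\leq i\leq r).$$
\end{lem}

\begin{proof}
Choose $n_0$ such that $B(\alpha_n)\neq 0$ for $n\geq n_0$, and let $D_{n_0}$ be a common denominator of the coordinates of the $G_i(\alpha_{n_0})$. Let $H$ bound the degrees of $B(x)$ and of the entries of $\mathbf{A}(x)$. For $n\geq n_0$, put $D_{n+1}=b_n^HB(\alpha_n)D_n$. Then \eqref{system} gives
$$D_{n+1}\mathbf{G}(\alpha_{n+1})=b_n^H\mathbf{A}(\alpha_n)\cdot D_n\mathbf{G}(\alpha_n).$$
The entries of $b_n^H\mathbf{A}(\alpha_n)$ are integers of size $O(b_n^H)$. Take $h$ so large that their absolute values sum to at most $b_n^h$ for every $n$, and that the assertion holds for $n=n_0$. Since $b_n^h\cdot b_n^h\leq b_{n+1}^h$, the assertion follows by induction.
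\end{proof}

The lower bound says that the term of smallest order dominates a sum, as long as the coefficients are small compared with the reciprocal of the variable.

\begin{lem}\label{lower}
Let $R_1,\ldots,R_\ell$ be nonzero convergent complex power series with $\nu(R_1)<\cdots<\nu(R_\ell)=M$. There is a $c\in(0,1)$ such that
$$|y_1R_1(t)+\cdots+y_\ell R_\ell(t)|\geq c|t|^M$$
for all sufficiently small $t\neq 0$ and all integers $y_j$, not all zero, with $|y_j|\leq c/|t|$.
\end{lem}

\begin{proof}
Choose $C\geq 1$ such that $C^{-1}|t|^{\nu(R_j)}\leq|R_j(t)|\leq C|t|^{\nu(R_j)}$ for all $j$ and all small $t$, and put $c=1/(2\ell C^2)$. If $y_j$ is the first nonzero coefficient and $v=\nu(R_j)$, then the sum has absolute value at least
\[
C^{-1}|t|^v-\ell\cdot\frac{c}{|t|}\cdot C|t|^{v+1}=\frac{|t|^v}{2C}\geq c|t|^M.\qedhere
\]
\end{proof}

\section{No Mahler number is Liouville}\label{count}

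In this section, we combine the three lemmas with the pigeonhole principle and deduce Theorem \ref{main}.

For $N\geq 1$, let $W_N$ be the $\Q$-span of the $rN$ linearly independent series $x^jG_i(x)$, where $0\leq j<N$ and $1\leq i\leq r$. Gaussian elimination gives a basis $R_1,\ldots,R_{rN}$ of $W_N$, made of integer combinations of these series, such that
$$\nu(R_1)<\cdots<\nu(R_{rN})=:M_N.$$
For Theorem \ref{main} we use a single value of $N$, so the size of $M_N$ will not matter.

\begin{prop}\label{key}
Assume Notation \ref{notn}, and put $\sigma=1-r\rho$ and $\kappa=r(h+1)+1$. Fix $N\geq 1$. If $n$ is sufficiently large, then every $\theta\in\Lambda$ with $0<\|\theta\|\leq b_n^{\sigma N-\kappa}$ satisfies
$$\frac{|\theta|}{\|\theta\|}\geq b_n^{-M_N-\kappa}.$$
\end{prop}

\begin{proof}
Implied constants are independent of $n$ and $\theta$. Let $c$ be the constant of Lemma \ref{lower} for $R_1,\ldots,R_{rN}$, and put
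$$z_j=D_nb_n^NR_j(\alpha_n),\qquad Y=c/|\alpha_n|=cb_n^{1-\rho},\qquad X=b_n^{N+h+1}.$$
By Lemma \ref{upper}, we have $z_j\in\Lambda$ and $\|z_j\|=O(b_n^{N+h})$. Consider the sums
\begin{equation}\label{sums}
y_1z_1+\cdots+y_{rN}z_{rN}-u\theta,
\end{equation}
where $y_j$ and $u$ are integers with $0\leq y_j\leq Y$ and $0\leq u\leq X/\|\theta\|$. These sums are elements of $\Lambda$ of norm $O(X)$, so by Lemma \ref{dimension} they take $O(X^r)$ values. The number of tuples $(y_1,\ldots,y_{rN},u)$ is at least
$$Y^{rN}\frac{X}{\|\theta\|}\geq c^{rN}Xb_n^{(r-1)N+\kappa}=c^{rN}b_n^{h+2}X^r.$$
Hence, for large $n$, two tuples give the same sum. Their difference is a nonzero integer tuple satisfying
$$y_1z_1+\cdots+y_{rN}z_{rN}=u\theta,\qquad |y_j|\leq Y,\qquad |u|\leq X/\|\theta\|.$$
Since $\theta\neq 0$, the $y_j$ are not all zero. Lemma \ref{lower} with $t=\alpha_n$ now gives
$$X\frac{|\theta|}{\|\theta\|}\geq|u\theta|=|D_n|\,b_n^N\Bigl|\sum_j y_jR_j(\alpha_n)\Bigr|\geq cb_n^{N-M_N}.$$
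Thus $|\theta|/\|\theta\|\geq cb_n^{-M_N-h-1}$, which is at least $b_n^{-M_N-\kappa}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha=1/b$ and $\xi=F(\alpha)$; we may suppose that $\xi$ is irrational. By \eqref{MFE}, the $\Q(x)$-span $V$ of
\begin{equation}\label{generators}
1,\ F(x),\ F(x^k),\ \ldots,\ F(x^{k^{d-1}})
\end{equation}
is stable under $x\mapsto x^k$. Extracting a basis $1=G_1,\ldots,G_r$ from this list puts us in the setting of Notation \ref{notn}, with $r\leq d+1$. Choose the basis of $E$ so that it includes $1$ and $\xi$. For integers $p$ and $q\geq 1$ with $|\xi-p/q|<1$, the element $\theta=q\xi-p$ of $\Lambda$ then satisfies
\begin{equation}\label{compare}
q\leq\|\theta\|\leq(|\xi|+1)q\qquad\text{and}\qquad\Bigl|\xi-\frac pq\Bigr|\geq\frac{|\theta|}{\|\theta\|}.
\end{equation}

Here $\sigma=1$. Take $N=\kappa+1$, and let $n$ be least such that $\|\theta\|\leq b_n$. If $q$ is large, then so is $n$, and $b_n=b_{n-1}^k<\|\theta\|^k$. Proposition \ref{key} gives
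$$\Bigl|\xi-\frac pq\Bigr|\geq b_n^{-M_N-\kappa}\geq\bigl((|\xi|+1)q\bigr)^{-k(M_N+\kappa)}.$$
Therefore $\mu(\xi)\leq k(M_N+\kappa)$.
\end{proof}

\section{An explicit bound on the irrationality exponent}\label{exponent}

In this section, we let $N$ grow, and so we need a bound for $M_N$. Bounds linear in $N$ are known; see \cite[Theorem 4.3]{N96} and \cite[Lemma 3.1]{BBC15}. The one below comes from the usual comparison of the orders of the terms in a Mahler equation, as in \cite{CDDM18}.

\begin{lem}\label{zero}
Assume Notation \ref{notn}, and put $S=1+k+\cdots+k^{r-1}$. Then $M_N\leq SN+O(1)$, with an implied constant independent of $N$.
\end{lem}

\begin{proof}
Let $Q(x)$ be a common denominator of the coordinates, in the basis $G_1,\ldots,G_r$, of the series $G_i(x^{k^j})$ with $0\leq j<r$. Let $R\in W_N$ be nonzero, and form the $r\times(r+1)$ matrix whose columns are the coordinates of
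$$Q(x),\quad Q(x)R(x),\quad Q(x)R(x^k),\quad\ldots,\quad Q(x)R(x^{k^{r-1}}).$$
Its entries are polynomials. They have degree $O(1)$ in the first column, and degree at most $k^jN+O(1)$ in the column of $R(x^{k^j})$. Every minor therefore has degree at most $SN+O(1)$. Cramer's rule, applied to a nonzero minor of maximal size, gives a nontrivial relation
$$P_{-1}(x)+\sum_{j=0}^{r-1}P_j(x)R(x^{k^j})=0$$
whose nonzero coefficients are minors, up to sign.

Two of the nonzero terms in this relation must have the same order at $0$. With $v=\nu(R)$, the orders of $1,R(x),R(x^k),\ldots$ are $0,v,kv,\ldots$, and any two of these differ by at least $v$. Hence some nonzero $P_j$ satisfies $v\leq\nu(P_j)\leq\deg P_j\leq SN+O(1)$.
\end{proof}

To avoid losing a factor of $k$ between $b_n$ and $b_{n+1}$, we use a finite range of degrees $N$ at each point of the orbit, as is done in \cite{Bu11,VW16}.

\begin{proof}[Proof of Theorem \ref{explicit}]
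We may suppose that $\xi=F(a/b)$ is irrational. Choose $V$ and the basis of $E$ as in the proof of Theorem \ref{main}, now with $\alpha=a/b$. Since $r\leq d+1$, we have $S\leq 1+k+\cdots+k^d$ and $\sigma\geq 1-(d+1)\rho>0$. It suffices to prove that $\mu(\xi)\leq\tau$ for every $\tau>S/\sigma$.

By Lemma \ref{zero}, there is an integer $N_0>\kappa/\sigma$ such that
$$M_N+\kappa\leq\tau\bigl(\sigma(N-1)-\kappa\bigr)\qquad\text{for all }N>N_0.$$
Given $\theta\in\Lambda$ of large norm, define $n$ by
$$b_n^{\sigma N_0-\kappa}<\|\theta\|\leq b_{n+1}^{\sigma N_0-\kappa}.$$
The right-hand side is at most $b_n^{\sigma kN_0-\kappa}$, so some integer $N$ with $N_0<N\leq kN_0$ satisfies
$$b_n^{\sigma(N-1)-\kappa}<\|\theta\|\leq b_n^{\sigma N-\kappa}.$$
Only finitely many $N$ occur, and $n$ tends to infinity with $\|\theta\|$. Proposition \ref{key} therefore applies once $\|\theta\|$ is large, and gives
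$$\frac{|\theta|}{\|\theta\|}\geq b_n^{-M_N-\kappa}\geq\|\theta\|^{-\tau}.$$
By \eqref{compare}, we obtain $\mu(\xi)\leq\tau$.
\end{proof}

\begin{rem}
The series $F(x)=\sum_{n\geq 0}x^{k^{dn}}$ satisfies $F(x)-F(x^{k^d})=x$, and its partial sums show that $\mu(F(1/b))\geq k^d$. For $a=1$, Theorem \ref{explicit} is thus best possible up to a factor smaller than $k/(k-1)$.
\end{rem}

\section{Approximation of Mahler values by algebraic numbers}\label{algebraic}

In this section, we prove Theorem \ref{notU}. The count in Section \ref{count} gained one dimension out of $r$, because the multiplier $u$ in \eqref{sums} was an integer. By taking products of the functions and letting $u$ range over a lattice of values, we can gain almost all of the dimensions.

Fix a number field $K\subset\mathbb{C}$ of degree $g$, with ring of integers $\mathcal{O}$, and fix $\alpha\in K$ with $0<|\alpha|<1$. Call a $K(x)$-vector space $V$ a \emph{Mahler space} if it is stable under $x\mapsto x^k$ and has a finite basis, including $1$, of series in $K[[x]]$ that converge near $0$ and extend meromorphically to the open unit disc. Let $E(V)$ be the set of values at $\alpha$ of the elements of $V$ without a pole there. The proof of Lemma \ref{dimension}, over $K$, gives
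\begin{equation}\label{dimK}
\dim_{\Q}E(V)=g\dim_K E(V)\leq g\dim V.
\end{equation}
The span $V^e$ of the products of $e$ elements of $V$ is again a Mahler space. It is spanned by the monomials of degree $e$ in a basis of $V$, so its dimension is at most $(e+1)^{\dim V}$.

\begin{prop}\label{general}
Let $V$ be a Mahler space, let $\Lambda_1$ be the $\Z$-span of a $\Q$-basis of $E(V)$, and let $\|\cdot\|$ be the maximum norm in this basis. There is a $\tau>0$ such that $|\theta|\gg\|\theta\|^{-\tau}$ for all nonzero $\theta\in\Lambda_1$.
\end{prop}

\begin{proof}
Write $\alpha=a/b$ with $a\in\mathcal{O}$ and $b$ a positive integer, and keep the notation $\alpha_n$ and $b_n$. Give $K$ the maximum norm in a $\Z$-basis of $\mathcal{O}$. Let $T$ be an upper bound for $b$, for $1/|\alpha|$, and for the operator norm of multiplication by $a$ on $K$. Put $T_n=T^{k^n}$, and define $\eta\in(0,1]$ by $|\alpha|=T^{-\eta}$.

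\emph{Choice of the spaces.} The positive integers $s_e=\dim_{\Q}E(V^e)$ grow at most polynomially in $e$, by \eqref{dimK}. The inequality $s_{e-1}\leq(1-\eta/(2g))s_e$ therefore fails for some $e\geq 2$. Fix such an $e$, and let $G_1,\ldots,G_r$ be a basis of $V^e$ as in the definition of a Mahler space. Then \eqref{dimK} gives
\begin{equation}\label{delta}
\delta:=s_e-s_{e-1}<\frac{\eta s_e}{2g}<\eta r.
\end{equation}
Identify $E(V^e)$ with a power of $K$ by choosing a $K$-basis. Let $\Lambda$ be the corresponding power of $\mathcal{O}$, which has rank $s_e$ over $\Z$, and use the maximum norm. Let $\Lambda'$ be the $\Z$-span of a $\Q$-basis of $E(V^{e-1})$, also with its maximum norm. Since $E(V^{e-1})E(V)\subseteq E(V^e)$, we can scale this last basis so that
$$u\theta\in\Lambda\quad\text{and}\quad\|u\theta\|\ll\|u\|\,\|\theta\|\qquad(u\in\Lambda',\ \theta\in\Lambda_1).$$

\emph{Bounds along the orbit.} Multiplication by $a$ or by $b$ preserves $\Lambda$ and increases norms by a factor of at most $T$. Hence, for a fixed $P(x)\in\mathcal{O}[x]$ of degree at most $L$, multiplication by $b_n^LP(\alpha_n)$ preserves $\Lambda$ and increases norms by a factor $O(T_n^L)$.

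Write \eqref{system} with $\mathbf{A}(x)$ and $B(x)$ over $\mathcal{O}[x]$, of degree at most $H$. Choose $n_0$ so that, for $n\geq n_0$, the point $\alpha_n$ is neither a zero of $B$ nor a pole of any $G_i$. Define nonzero $D_n\in\mathcal{O}$ as in the proof of Lemma \ref{upper}. Passing from $n$ to $n+1$ multiplies $\max_i\|D_nG_i(\alpha_n)\|$ by $O(T_n^H)$. It multiplies $|D_n|$ by $|b_n^HB(\alpha_n)|\gg|\alpha_n|^H\geq T_n^{-H}$. The induction in that proof therefore gives an $h$ such that
\begin{equation}\label{upperK}
D_nG_i(\alpha_n)\in\Lambda,\qquad\|D_nG_i(\alpha_n)\|\leq T_n^h,\qquad|D_n|\geq T_n^{-h}\qquad(n\geq n_0).
\end{equation}

\emph{The count.} By \eqref{delta}, we can fix an integer $N\geq 1$ with
\begin{equation}\label{choiceN}
\eta rN\geq\delta(N+h+1)+s_{e-1}+1.
\end{equation}
Gaussian elimination gives $\mathcal{O}$-linear combinations $R_1,\ldots,R_{rN}$ of the series $x^jG_i(x)$, $0\leq j<N$, with $\nu(R_1)<\cdots<\nu(R_{rN})=:M$. Let $c$ be given by Lemma \ref{lower}, and put
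$$z_j=D_nb_n^NR_j(\alpha_n),\qquad Y=c/|\alpha_n|=cT_n^{\eta},\qquad X=T_n^{N+h+1}.$$
By \eqref{upperK}, we have $z_j\in\Lambda$ and $\|z_j\|=O(T_n^{N+h})$.

Let $\theta\in\Lambda_1$ have large norm, and let $n$ be least such that $\|\theta\|\leq T_n$. Consider the sums \eqref{sums} with integers $0\leq y_j\leq Y$ and with $u\in\Lambda'$, $\|u\|\leq X/T_n$. They lie in $\Lambda$ and have norm $O(X)$, so they take $O(X^{s_e})$ values. By \eqref{choiceN}, the number of tuples is at least
$$Y^{rN}(X/T_n)^{s_{e-1}}\geq c^{rN}T_nX^{s_e}.$$
Two sums therefore coincide, and we obtain $\sum_jy_jz_j=u\theta$ with $|y_j|\leq Y$ and $|u|\ll X$. The $y_j$ are not all zero, since a product of two nonzero complex numbers is nonzero. Lemma \ref{lower} and \eqref{upperK} give
$$X|\theta|\gg|u\theta|\geq c|D_n||\alpha_n|^M\geq cT_n^{-h-M}.$$
Since $T_n<\|\theta\|^k$, the assertion holds with $\tau=k(M+N+2h+1)$. The finitely many $\theta$ of small norm affect only the implied constant.
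\end{proof}

\begin{proof}[Proof of Theorem \ref{notU}]
Let $\xi=F(\alpha)$. The $K(x)$-span $V$ of the series \eqref{generators} is a Mahler space, and $E(V^m)$ contains $1,\xi,\ldots,\xi^m$. Apply Proposition \ref{general} to $V^m$, with a basis scaled so that these powers lie in $\Lambda_1$. If $P(x)\in\Z[x]$ has degree at most $m$, then $P(\xi)\in\Lambda_1$ and $\|P(\xi)\|\ll H(P)$. Hence either $P(\xi)=0$ or $|P(\xi)|\gg H(P)^{-\tau}$, and so $w_m(\xi)\leq\tau$.
\end{proof}

\end{document}
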